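\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem*{MAIN}{Main Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{question*}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\s}{\subseteq}
\newcommand{\res}{\mathbin\upharpoonright}
\newcommand{\pw}{\mathcal{P}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\UR}{\mathrm{UR}}
\newcommand{\ccc}{\mathrm{ccc}}
\newcommand{\proper}{\mathrm{proper}}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\cf}{cf}
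\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Col}{Col}

\title{Unbounded resurrection and extendibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a cardinal is generically extendible by ccc forcing if and only if the universe is a ccc extension of an inner model in which that cardinal is extendible. It follows that Tsaprounis' unbounded resurrection axiom for ccc posets is equiconsistent with an extendible cardinal. We also show that the corresponding axiom for proper posets implies that $\omega_2$ is supercompact in an inner model, and that there is a proper class of Woodin cardinals in $V$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A classical theorem of Solovay \cite{SolRVM} says that a real-valued measurable cardinal is measurable in an inner model. More generally, this is true of the critical point of any elementary embedding of $V$ added by ccc forcing. The inner model is constructed from a saturated ideal, and the method does not reach the level of supercompactness. Accordingly, for most strong forcing axioms there is a wide gap between the hypotheses used to force them and the large cardinals one can recover from them. In this paper we close that gap for one of the \emph{unbounded resurrection axioms}.

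\smallskip

Resurrection axioms were introduced by Hamkins and Johnstone \cite{HJ}. For a class of posets $\Gamma$, the basic axiom says that after any forcing in $\Gamma$ one can force again with a member of $\Gamma$ so that the original $H_{\mathfrak c}$ is an elementary substructure of the new one. For ccc posets this is equiconsistent with an uplifting cardinal, a hypothesis weaker than a Mahlo cardinal. Tsaprounis \cite{Tsa} formulated a version $\UR(\Gamma)$ for arbitrary $H_\beta$, in which the inclusion map is replaced by an elementary embedding (see Definition~\ref{def:UR}). He obtained the consistency of $\UR(\Gamma)$ from an extendible cardinal for several classes, among them the ccc and the proper posets. In the other direction he derived failures of the weak square principle. Through core model theory such failures yield determinacy hypotheses (see \cite{Steel}), which are far weaker than a supercompact cardinal. This left the following problem.

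\begin{question*}
What is the consistency strength of unbounded resurrection? Is an extendible cardinal necessary?
\end{question*}

The embeddings provided by $\UR(\Gamma)$ make their critical point \emph{generically extendible}, and by itself this property is weak. Usuba \cite{UsuGen} proved that the generic extendibility of $\omega_1$, or of $\omega_2$, is equiconsistent with a virtually extendible cardinal, which can exist in $L$. Moreover, $\UR(\Gamma)$ for stationary set preserving posets follows from $\mathrm{MM}^{++}$ and a proper class of Woodin cardinals (see \cite{Tsa}), so for that class no extendible cardinal is needed. We show that a chain condition changes the answer.

\begin{MAIN}
Let $\nu$ be a regular uncountable cardinal and let $\kappa>\nu$. The following are equivalent:
\begin{enumerate}
\item $\kappa$ is generically extendible by $\nu$-cc posets;
\item $V$ is a $\nu$-cc generic extension of an inner model of $\ZFC$ in which $\kappa$ is extendible.
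\end{enumerate}
Consequently, $\UR(\ccc)$ is equiconsistent with an extendible cardinal.
\end{MAIN}

The closest earlier result is due to Fuchino and Usuba \cite{FU}. They showed that if $\kappa$ is \emph{tightly} generically hyperhuge, then there is a least ground and $\kappa$ is hyperhuge in it. Tightness means that the poset adding the embedding $j$ has size at most $j(\kappa)$. Fuchino \cite{Fuc} later studied Laver-generic axioms for extendibility, forced them from an extendible cardinal, and noted the contrast with hyperhugeness, where an equiconsistency was available. The Main Theorem gives the equiconsistency for his ccc axiom as well. It assumes no bound on the size of the posets, so the rank initial segment into which $j$ maps need not be a set-generic extension of the corresponding segment of $V$.

The proof uses the target of an extendibility embedding twice. The target is a full rank initial segment of a ccc extension of $V$, so it contains a long initial segment of $V$, and it sees that this segment has few subsets of small cardinals. Reflecting this fact produces the inner model $W$. The target also contains a long initial segment of $W$, and a uniqueness theorem then shows that the embedding maps $W$ into itself.

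\medskip

Our second result concerns proper forcing. We do not determine the exact strength in this case, but we show that it exceeds a supercompact cardinal.

\begin{theorem*}
Assume $\UR(\proper)$. Then there is an inner model in which $\omega_2^V$ is supercompact and there is a proper class of Woodin cardinals. Moreover, there is a proper class of Woodin cardinals in $V$.
\end{theorem*}

This should be compared with the theorem of Viale and Wei\ss{} \cite{VW} that if a proper standard iteration forces PFA and turns an inaccessible $\kappa$ into $\omega_2$, then $\kappa$ is supercompact in the ground model. We borrow from them the use of Solovay's stationary partitions in this setting. Our theorem makes no assumption on how the universe was obtained.

\smallskip

Definitions and auxiliary material are collected in \S\ref{sec:prelim}. In \S\ref{sec:local} we explain how grounds of rank initial segments assemble into a ground of $V$. The Main Theorem is proved in \S\ref{sec:main}, which ends with some questions, and \S\ref{sec:proper} treats proper forcing.

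\section{Preliminaries}\label{sec:prelim}

We work in $\ZFC$ and follow the notation of \cite{Jech}. A \emph{ground} is an inner model of $\ZFC$ over which $V$ is a set-generic extension. We write $V[G]_\alpha$ for the $V_\alpha$ of $V[G]$, and $j[x]$ for the pointwise image of $x$ under $j$.

\subsection{Generic embeddings and resurrection}

\begin{definition}\label{def:genext}
Let $\Gamma$ be a class of posets. A cardinal $\kappa$ is \emph{generically extendible by $\Gamma$} if for every limit ordinal $\rho>\kappa$ some condition in some member of $\Gamma$ forces that there is an elementary embedding
\begin{equation}\label{eq:emb}
j\colon V_\rho\rightarrow V[G]_{\rho'}\quad\text{with $\crit(j)=\kappa$ and $j(\kappa)>\rho$,}\tag{$*$}
\end{equation}
where $G$ is the generic filter and $\rho'$ is an ordinal.
\end{definition}

Each property that we transfer along such a map will involve only sets of rank below $\gamma+\omega$, for some $\gamma<\rho$. It is therefore evaluated correctly both by $V_\rho$ and by $V[G]_{\rho'}$. In particular, $j(V_\gamma)=V[G]_{j(\gamma)}$.

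\begin{definition}[Tsaprounis \cite{Tsa}]\label{def:UR}
Let $\kappa=\max\{\omega_2,\mathfrak c\}$. The axiom $\UR(\Gamma)$ says that for every cardinal $\beta>\kappa$ and every $\mathbb Q\in\Gamma\cap H_\beta$ there is a $\mathbb Q$-name $\dot{\mathbb R}$ for a member of $\Gamma$ such that $\mathbb Q*\dot{\mathbb R}$ adds an elementary embedding
$$j\colon H_\beta^V\rightarrow H_{\beta'}^{V[G]},$$
for some $\beta'$, with $\crit(j)=\kappa$ and $j(\kappa)>\beta$.
\end{definition}

This is the only consequence of the axiom that we use:

\begin{lemma}\label{lem:UR}
Let $\Gamma$ be the class of ccc posets or the class of proper posets, assume $\UR(\Gamma)$, and let $\kappa=\max\{\omega_2,\mathfrak c\}$. For every $\mathbb Q\in\Gamma$ and every limit ordinal $\rho>\kappa$, an embedding as in \eqref{eq:emb} is added by some poset in $\Gamma$ of the form $\mathbb Q*\dot{\mathbb R}$.
\end{lemma}

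\begin{proof}
Apply the axiom with $\mathbb Q,V_\rho\in H_\beta$. The target is transitive and closed under subsets in $V[G]$, so $j(V_\rho)=V[G]_{j(\rho)}$ and $j\res V_\rho$ is as required. Both classes are closed under two-step iterations.
\end{proof}

The conclusion of Lemma~\ref{lem:UR} is also immediate from the Laver-generic axiom for extendibility of \cite{Fuc}, for the same class $\Gamma$.

\subsection{Models of bounded height}

Let $T$ be Zermelo set theory with Foundation and Choice, together with the following assertions:
\begin{itemize}
\item $\langle V_\xi\mid\xi\le\alpha\rangle$ exists for each $\alpha$, and each set lies in some $V_\alpha$;
\item each set is equinumerous with an ordinal, and each well-founded extensional relation has a transitive collapse;
\item for each regular $\theta>\omega$, the set $\{\eta<\theta\mid\cf(\eta)=\omega\}$ can be partitioned into $\theta$ stationary sets.
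\end{itemize}
A \emph{$\gamma$-model} is a transitive model of $T$ whose set of ordinals is $\gamma$. A set of ordinals \emph{codes} $x$ if, read through G\"odel pairing, it is a relation isomorphic to the membership relation on the transitive closure of $\{x\}$. A $\gamma$-model consists exactly of the sets coded by its sets of ordinals.

\begin{fact}\label{fact:models}\leavevmode
\begin{enumerate}
\item Let $W$ be a $\gamma$-model or an inner model of $\ZFC$, and let $\lambda\in W$ be an ordinal above $\omega$ such that $W\models|V_\alpha|<\lambda$ for all $\alpha<\lambda$. Then $W\cap V_\lambda$ is a $\lambda$-model. This applies whenever $\lambda$ is a beth fixed point of a universe containing $W$.
\item Suppose that $W_\gamma$ is a $\gamma$-model for each $\gamma$ in a proper class, uniformly definably from a parameter, and that $W_\lambda=W_\gamma\cap V_\lambda$ whenever $\lambda<\gamma$ are in the class. Then $\bigcup_\gamma W_\gamma$ is an inner model of $\ZFC$.
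\end{enumerate}
\end{fact}

Clause (1) is routine. In (2) the union is transitive, almost universal and closed under the G\"odel operations, so it satisfies ZF by \cite[Theorem~13.9]{Jech}. Each of its members has a well-ordering in some $W_\gamma$.

\subsection{A poset that prevents new approximated sets}

The next lemma is needed only in \S\ref{sec:proper}. It is a standard application of Baumgartner's method of specializing trees with few branches \cite{Bau}; compare \cite{VW}.

\begin{lemma}\label{lem:freeze}
For each uncountable cardinal $\theta$ there is a proper poset $\mathbb Q_\theta$ with the following property. Let $V[G]$ be an $\omega_1$-preserving extension by a poset of the form $\mathbb Q_\theta*\dot{\mathbb R}$. If $A\in V[G]$ is a subset of $\theta$ and $A\cap a\in V$ for every $a\in([\theta]^{\le\omega})^V$, then $A\in V$.
\end{lemma}

\begin{proof}
First force with $\Add(\omega,1)*\dot{\Col}(\omega_1,(2^\theta)^V)$, obtaining $V'$. A set of ordinals in $V'$ whose intersection with every countable set of $V$ belongs to $V$ is itself in $V$ (\cite[Lemma~13]{Ham}; see also \cite{Mit}). In $V'$ choose an increasing sequence $\langle a_\alpha\mid\alpha<\omega_1\rangle$ of members of $([\theta]^{\omega})^V$ with union $\theta$. Let $\mathcal T$ be the tree of all pairs $(\alpha,x)$ with $x\in\pw(a_\alpha)\cap V$, where $(\alpha,x)\le(\beta,y)$ if $\alpha\le\beta$ and $x=y\cap a_\alpha$. Every countable subset of $\theta$ is contained in some $a_\alpha$. Hence the cofinal branches of $\mathcal T$ in $V'$ correspond to the members of $\pw(\theta)\cap V$, and we can list them without repetition as $\langle b_\xi\mid\xi<\omega_1\rangle$.

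Pick $s_\xi\in b_\xi\setminus\bigcup_{\zeta<\xi}b_\zeta$. The tails $c_\xi=\{t\in b_\xi\mid t\ge s_\xi\}$ are pairwise disjoint. So the tree
$$\textstyle\mathcal S=\mathcal T\setminus\bigcup_{\xi<\omega_1}(c_\xi\setminus\{s_\xi\})$$
contains every $s_\xi$, and it has no uncountable chain. By \cite{BMR} some ccc poset makes $\mathcal S$ a countable union of antichains. This is the last step of $\mathbb Q_\theta$.

Suppose that $b\in V[G]$ is a cofinal branch different from every $b_\xi$. Then $b\cap\mathcal S$ and all the sets $b\cap c_\xi$ are countable, so $b$ meets uncountably many $c_\xi$. For each such $\xi$ we have $s_\xi\in b\cap\mathcal S$, a contradiction. A set $A$ as in the statement determines a cofinal branch, and therefore belongs to $V$.
\end{proof}

\section{Local grounds and their uniqueness}\label{sec:local}

Throughout this section $\nu$ is a regular uncountable cardinal and $\gamma>\nu$ is a beth fixed point.

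\begin{definition}\label{def:ground}
A \emph{$\nu$-ground of $V_\gamma$} is a $\gamma$-model $W$ such that for every $\alpha<\gamma$ and every $f\colon\alpha\rightarrow\alpha$ there is a function $F\colon\alpha\rightarrow\pw(\alpha)$ in $W$ with
$$f(\xi)\in F(\xi)\quad\text{and}\quad W\models|F(\xi)|<\nu\qquad\text{for all }\xi<\alpha.$$
The \emph{parameter} of $W$ is the set $\pw(\nu^+)\cap W$.
\end{definition}

If $V$ is a $\nu$-cc extension of $W$, then $W\cap V_\gamma$ is a $\nu$-ground of $V_\gamma$. It is essential for us that this holds even when the poset is much larger than $\gamma$. For proper classes there is a converse.

\begin{fact}[Bukovsk\'y \cite{Buk}; see also \cite{FFS}]\label{fact:Buk}
If an inner model $W$ of $\ZFC$ has the covering property of Definition~\ref{def:ground} for every ordinal $\alpha$, then $V$ is a generic extension of $W$ by a poset which is $\nu$-cc in $W$.
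\end{fact}

The next two lemmas are local forms of known results. For the first see Mitchell \cite{Mit} and Usuba \cite{UsuDDG}. The second is the uniqueness theorem of Hamkins behind the definability of grounds \cite{Lav,Rei}. We give the proofs, since our models satisfy only $T$.

\begin{lemma}\label{lem:approx}
Let $W$ be a $\nu$-ground of $V_\gamma$ and let $\alpha<\gamma$.
\begin{enumerate}
\item Every $a\in[\alpha]^{\le\nu}$ is contained in some $b\in([\alpha]^{\le\nu})^W$.
\item If $\alpha<\nu^{++}$, then $W$ contains an injection from $\alpha$ into $\nu^+$.
\item If $A\s\alpha$ and $A\cap a\in W$ for all $a\in[\alpha]^{\le\nu}\cap W$, then $A\in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), cover a surjection from $\nu$ onto $a$ by a function $F\in W$ and take $\alpha\cap\bigcup_{\xi<\nu}F(\xi)$. For (2), do the same with a surjection from $\nu^+$ onto $\alpha$.

We prove (3) by induction on $\alpha$, the only nontrivial case being that of a limit ordinal. By induction, $A\cap\xi\in W$ for all $\xi<\alpha$. Using an enumeration of $\pw(\alpha)^W$ in $W$, we find $F\in W$ such that $A\cap\xi\in F(\xi)\s\pw(\xi)$ and $|F(\xi)|<\nu$ for all $\xi<\alpha$.

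Suppose that $\cf(\alpha)\le\nu$. By (1) there is a cofinal $c\s\alpha$ in $W$ of size at most $\nu$. By (1) again, there is $a\in[\alpha]^{\le\nu}\cap W$ such that, for each $\xi\in c$, distinct members of $F(\xi)$ have distinct intersections with $a$. Since $A\cap a\in W$,
$$\textstyle A=\bigcup\{x\mid \exists\xi\in c\ (x\in F(\xi)\wedge x\cap a=A\cap a\cap\xi)\}\in W.$$

Suppose that $\cf(\alpha)>\nu$. For each $\xi<\alpha$ of cofinality $\nu$ choose $g(\xi)<\xi$ such that distinct members of $F(\xi)$ differ below $g(\xi)$. By pressing down, there is $\xi_0<\alpha$ such that $g(\xi)\le\xi_0$ for unboundedly many $\xi$. Then $A$ is the union of those $x$ for which there is $\xi\in(\xi_0,\alpha)$ such that $x$ is the \emph{only} member of $F(\xi)$ with $x\cap\xi_0=A\cap\xi_0$. This defines $A$ in $W$.
\end{proof}

\begin{lemma}\label{lem:unique}
Two $\nu$-grounds of $V_\gamma$ with the same parameter are equal.
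\end{lemma}

\begin{proof}
Call them $W$ and $W'$, and fix $\alpha<\gamma$. By Lemma~\ref{lem:approx}(3) and symmetry, it suffices to show that each $a\in[\alpha]^{\le\nu}\cap W$ belongs to $W'$.

By Lemma~\ref{lem:approx}(1) there is a $\s$-increasing sequence $\langle a_\xi\mid\xi<\nu^+\rangle$ in $[\alpha]^{\le\nu}$, starting with $a$, which has cofinally many terms in $W$ and cofinally many in $W'$. Let $b$ be its union. If $|x|\le\nu$, then $b\cap x=a_\xi\cap x$ for all large $\xi$. Hence $b\in W\cap W'$ by Lemma~\ref{lem:approx}(3).

The order type of $b$ is below $\nu^{++}$, so $W$ contains an injection $h\colon b\rightarrow\nu^+$. The image under $h$ of the ordering of $b$ is coded by a subset of $\nu^+$, and so it belongs to $W'$. Since $h$ is the unique isomorphism between two well-orderings in $W'$, we get $h\in W'$. Finally $h[a]\in\pw(\nu^+)\cap W\s W'$, and so $a\in W'$.
\end{proof}

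\begin{prop}\label{prop:glue}
Suppose that, for a proper class of beth fixed points $\gamma$, there is a $\nu$-ground of $V_\gamma$ with the same parameter $r$. Then $V$ is a $\nu$-cc extension of a ground $W$ with $\pw(\nu^+)\cap W=r$.
\end{prop}

\begin{proof}
For $\gamma$ in the class, let $W_\gamma$ be the unique such $\nu$-ground. If $\lambda<\gamma$ is also in the class, then $W_\gamma\cap V_\lambda$ is a $\nu$-ground of $V_\lambda$ with parameter $r$, so it equals $W_\lambda$. By Fact~\ref{fact:models}(2), $W=\bigcup_\gamma W_\gamma$ is an inner model of $\ZFC$, and Fact~\ref{fact:Buk} applies to it.
\end{proof}

\section{The proof of the main theorem}\label{sec:main}

Fix a regular uncountable cardinal $\nu$ and a cardinal $\kappa>\nu$. In \S\ref{ss:find} and \S\ref{ss:restrict} we assume that $\kappa$ is generically extendible by $\nu$-cc posets.

\subsection{Finding the ground}\label{ss:find}

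Note that $\kappa$ is a limit cardinal. Indeed, if $\kappa=\mu^+$ and $j$ is as in \eqref{eq:emb}, then $j(\kappa)$ is the successor of $\mu$ in $V[G]$. But $\kappa$ is still a cardinal there, by the chain condition. In particular, $\nu^+<\kappa$.

\begin{lemma}\label{lem:ground}
$V$ is a $\nu$-cc extension of a ground $W$ with $|\pw(\nu^+)\cap W|<\kappa$.
\end{lemma}

\begin{proof}
Let $\gamma>\kappa$ be a beth fixed point. Take $j$ as in \eqref{eq:emb}, in a $\nu$-cc extension $V[G]$, with $\rho>\gamma$. The ordinal $j(\gamma)$ is a beth fixed point in $V[G]$, hence in $V$. Therefore $V_{j(\gamma)}$ is, in $V[G]$, a $\nu$-ground of $V[G]_{j(\gamma)}$. It is an element of $V[G]_{\rho'}$, and its parameter $\pw(\nu^+)^V$ has size less than $\gamma$, which is less than $j(\kappa)$. So $V[G]_{\rho'}$ satisfies
\begin{center}
``some $\nu$-ground of $j(V_\gamma)$ has a parameter of size less than $j(\kappa)$''.
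\end{center}
Since $j(\nu)=\nu$, elementarity gives a $\nu$-ground of $V_\gamma$ in $V$ whose parameter has size less than $\kappa$.

This holds for every such $\gamma$, and the possible parameters form a set. Hence a single parameter of size less than $\kappa$ occurs for a proper class of $\gamma$. Now apply Proposition~\ref{prop:glue}.
\end{proof}

\subsection{Restricting the embeddings}\label{ss:restrict}

Fix $W$ as in Lemma~\ref{lem:ground}. Write $W_\alpha=W\cap V_\alpha$ and $r=\pw(\nu^+)\cap W$.

\begin{theorem}\label{thm:down}
$\kappa$ is extendible in $W$.
\end{theorem}

\begin{proof}
Let $\lambda>\kappa$ and let $\gamma>\lambda$ be a beth fixed point. Take $j$ as in \eqref{eq:emb}, in a $\nu$-cc extension $V[G]$, with $\rho>\gamma$. Then $V[G]$ is a $\nu$-cc extension of $W$, so in $V[G]$ the model $W_{j(\gamma)}$ is a $\nu$-ground of $V[G]_{j(\gamma)}$ with parameter $r$.

We first use the definability of $W$ to compute its image. Poveda \cite[\S4]{Pov} uses the definability of a given ground in a similar way, to compute the image of a ground-model set under a superstrong embedding.

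\begin{claim}\label{cl:fixed}
$j(W_\gamma)=W_{j(\gamma)}$.
\end{claim}

\begin{proof}[Proof of claim]
The members of $r$ are bounded subsets of $\kappa$, and $|r|<\kappa$. Hence $j(r)=j[r]=r$. By elementarity, $j(W_\gamma)$ is a $\nu$-ground of $V[G]_{j(\gamma)}$ with parameter $r$. Apply Lemma~\ref{lem:unique} in $V[G]$.
\end{proof}

\begin{claim}\label{cl:image}
$j[\theta]\in W$ for every $\theta<\gamma$.
\end{claim}

\begin{proof}[Proof of claim]
We apply Lemma~\ref{lem:approx} in $V[G]$ to the model $W_{j(\gamma)}$. Let $a\in W$ be a subset of $j(\theta)$ of size at most $\nu$. The set $\{\xi<\theta\mid j(\xi)\in a\}$ has size at most $\nu$, so by clause (1) it is contained in some $b\in([\theta]^{\le\nu})^W$. Since $\nu<\kappa$ we have $j(b)=j[b]$, and $j(b)\in W$ by Claim~\ref{cl:fixed}. Thus
$$a\cap j[\theta]=a\cap j(b)\in W.$$
Clause (3) now gives $j[\theta]\in W$.
\end{proof}

Choose $\theta<\gamma$ and a bijection $e\colon\theta\rightarrow W_\lambda$ in $W_\gamma$. The function $j(e)$ is in $W$ by Claim~\ref{cl:fixed}. The function $j\res\theta$ is in $W$ by Claim~\ref{cl:image}, being the increasing enumeration of $j[\theta]$. Therefore
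$$j\res W_\lambda=j(e)\circ(j\res\theta)\circ e^{-1}\in W.$$
This map is an elementary embedding of $W_\lambda$ into $j(W_\lambda)$, and the latter is $W_{j(\lambda)}$ by Claim~\ref{cl:fixed}. Its critical point is $\kappa$, and $j(\kappa)>\lambda$. As $W$ was chosen before $\lambda$, the theorem follows.
\end{proof}

\subsection{The converse and the equiconsistency}

The remaining implication is a standard lifting argument; compare \cite[\S5]{UsuGen}.

\begin{prop}\label{prop:up}
Suppose that $\kappa$ is extendible in $W$ and that $V$ is a $\nu$-cc extension of $W$. Then $\kappa$ is generically extendible by $\nu$-cc posets.
\end{prop}

\begin{proof}
Write $V=W[g]$, where $g$ is generic for a complete $\nu$-cc Boolean algebra $\mathbb B$ of $W$. Given $\rho>\kappa$, take a limit ordinal $\sigma>\rho$ such that $W_\sigma$ contains $\mathbb B$ and satisfies enough of $\ZFC$ to develop forcing. In $W$ let $j\colon W_\sigma\rightarrow W_{\sigma'}$ be elementary, with $\crit(j)=\kappa$ and $j(\kappa)>\sigma$.

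The algebra $j(\mathbb B)$ is complete and $\nu$-cc in $W$. Every maximal antichain $A\s\mathbb B$ in $W$ satisfies $j(A)=j[A]$, so $j\res\mathbb B$ is a complete embedding. Hence the quotient of $j(\mathbb B)$ by $j[g]$ is $\nu$-cc in $V$ (see \cite[Chapter~16]{Jech}). An extension $V[G]$ by this quotient has the form $W[H]$, where $H\s j(\mathbb B)$ is $W$-generic and $j[g]\s H$. So $j$ lifts to an elementary embedding of $W_\sigma[g]=V_\sigma$ into $W_{\sigma'}[H]=V[G]_{\sigma'}$. Restrict it to $V_\rho$.
\end{proof}

Theorem~\ref{thm:down} and Proposition~\ref{prop:up} give the equivalence in the Main Theorem. The next corollary completes its proof.

\begin{cor}\label{cor:equi}
The following are equiconsistent over $\ZFC$:
\begin{enumerate}
\item there is an extendible cardinal;
\item $\UR(\ccc)$;
\item the Laver-generic axiom for extendibility for ccc posets;
\item some cardinal is generically extendible by ccc posets.
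\end{enumerate}
\end{cor}

\begin{proof}
An extendible cardinal suffices to force (2) by \cite{Tsa}, and (3) by \cite{Fuc}. Each of these implies (4), by Lemma~\ref{lem:UR} and the comment after it. A cardinal as in (4) is larger than $\omega_1$, because ccc posets preserve $\omega_1$. By Theorem~\ref{thm:down} with $\nu=\omega_1$, it is extendible in a ground.
\end{proof}

\begin{cor}
Assume $\UR(\ccc)$. Then $V$ is a ccc extension of a ground in which $\mathfrak c^V$ is extendible. In particular, $V$ has a least ground.
\end{cor}

\begin{proof}
We saw that $\max\{\omega_2,\mathfrak c\}$ is a limit cardinal, so it equals $\mathfrak c$. Let $W$ be the ground from Theorem~\ref{thm:down}. By theorems of Usuba, a model with an extendible cardinal has a least ground \cite{UsuExt}, and any two grounds have a common ground \cite{UsuDDG}. So the least ground of $W$ is the least ground of $V$.
\end{proof}

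\begin{remark}
The chain condition cannot be omitted from the Main Theorem. If there is a proper class of Woodin cardinals, then stationary tower forcing makes every regular uncountable cardinal generically extendible (see \cite{UsuGen}).
\end{remark}

\subsection{Open questions}

In Lemma~\ref{lem:ground} we needed $V_{j(\gamma)}$ to belong to the target. A generic supercompactness embedding, in the sense studied in \cite{FS}, guarantees this only for segments of $V$ of height below $j(\kappa)$. Reflection then gives models of height below $\kappa$, with no bound on their parameters.

\begin{question}
Is a ccc-generically supercompact cardinal equiconsistent with a supercompact cardinal?
\end{question}

For proper posets Claim~\ref{cl:fixed} is not available, and the next section recovers only part of the strength of an extendible cardinal. Its argument adds a real, so it does not apply to $\sigma$-closed posets.

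\begin{question}
Is $\UR(\proper)$ equiconsistent with an extendible cardinal?
\end{question}

\begin{question}
Does unbounded resurrection for $\sigma$-closed posets imply that there is an inner model with a supercompact cardinal?
\end{question}

\section{On unbounded resurrection for proper forcing}\label{sec:proper}

\begin{theorem}\label{thm:proper}
Assume $\UR(\proper)$. There is an inner model $M$ of $\ZFC$ in which $\omega_2^V$ is supercompact. Moreover, there is a proper class of inaccessible cardinals which are limits of Woodin cardinals both in $V$ and in $M$.
\end{theorem}

Assume $\UR(\proper)$ for the rest of the section. The critical point $\kappa$ in Lemma~\ref{lem:UR} is then $\omega_2$. Otherwise the embedding obtained for $\mathbb Q=\Col(\omega_1,\omega_2)$ would fix $\omega_2^V$, which is not a cardinal in $V[G]$. Thus $j(\kappa)=\omega_2^{V[G]}$ for all the embeddings below.

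The following notion takes the place of $\nu$-grounds.

\begin{definition}\label{def:correct}
Let $\gamma$ be a beth fixed point. A $\gamma$-model $W$ is \emph{correct} if:
\begin{enumerate}
\item[(a)] $|\pw(\omega)\cap W|\le\omega_1$;
\item[(b)] for $\alpha<\gamma$, every countable subset of $\alpha$ is contained in a member of $([\alpha]^{\le\omega})^W$;
\item[(c)] whenever $\sigma<\gamma$ has uncountable cofinality and $S\in W$ is a subset of $\{\eta<\sigma\mid\cf(\eta)=\omega\}$, the set $S$ is stationary in $\sigma$ if and only if it is so in $W$.
\end{enumerate}
\end{definition}

By (b), a correct model identifies the ordinals of cofinality $\omega$ correctly. Recall that in a proper extension $V[G]$ every countable set of ordinals is covered by a countable set of $V$, and stationary sets as in (c) remain stationary. Hence, if $\gamma$ is a beth fixed point of $V[G]$, then every correct $\gamma$-model of $V$ is correct in $V[G]$. So is $V_\gamma$ itself, provided that $\mathfrak c^V<\omega_2^{V[G]}$.

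\begin{lemma}\label{lem:exists}
For each beth fixed point $\gamma$ there is a correct $\gamma$-model.
\end{lemma}

\begin{proof}
Take $j$ as in \eqref{eq:emb}, in a proper extension, with $\rho>\gamma$. As $\mathfrak c^V<\gamma<j(\kappa)$, the set $V_{j(\gamma)}$ is a correct $j(\gamma)$-model in $V[G]$. Apply elementarity.
\end{proof}

Let $W$ be a correct $\gamma$-model. A bounded set $A\s\gamma$ is \emph{approximated by $W$} if $A\cap x\in W$ for every set of ordinals $x\in W$ with $|x|\le\omega_1$, where cardinality is computed in $V$. For a beth fixed point $\lambda<\gamma$, let $W^\lambda$ be the collection of all sets coded by bounded subsets of $\lambda$ that are approximated by $W$. Clearly $W\cap V_\lambda\s W^\lambda$.

\begin{prop}\label{prop:key}
Let $W$ be a correct $\gamma$-model, let $\lambda<\gamma$ be a beth fixed point, and let $\theta=\lambda^+$. Let $j$ be as in \eqref{eq:emb}, with $\rho>\gamma$, in an extension by a proper poset of the form $\mathbb Q_\theta*\dot{\mathbb R}$. Then:
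\begin{enumerate}
\item $W^\lambda=j(W\cap V_\kappa)\cap V[G]_\lambda$;
\item $W^\lambda$ is a correct $\lambda$-model, its sets of ordinals are the bounded subsets of $\lambda$ approximated by $W$, and it satisfies $\ZFC$ if $\lambda$ is inaccessible;
\item $|\pw(\eta)\cap W|<\kappa$ for all $\eta<\kappa$, and $W^\lambda\cap V_\kappa=W\cap V_\kappa$;
\item $W^\lambda$ satisfies that $\pw_\kappa(\mu)$ carries a normal fine $\kappa$-complete ultrafilter for every $\mu\ge\kappa$.
\end{enumerate}
\end{prop}

Such a $j$ always exists by Lemma~\ref{lem:UR}, and (2)--(4) do not mention it.

\begin{proof}
Let $N=j(W)$, which is a correct $j(\gamma)$-model in $V[G]$. Since $\theta<j(\kappa)$, the set $j[\theta]$ has size $\omega_1$ in $V[G]$. The first claim is Solovay's argument \cite{SolGCH}.

\begin{claim}\label{cl:solovay}
$j\res\theta\in N$.
\end{claim}

\begin{proof}[Proof of claim]
In $W$, let $\vec S=\langle S_\zeta\mid\zeta<\theta\rangle$ be a partition of the ordinals below $\theta$ of cofinality $\omega$ into stationary sets. These sets are stationary in $V$, hence in $V[G]$. The ordinal $\sigma=\sup j[\theta]$ has uncountable cofinality in $V[G]$. The models $V$ and $V[G]$ have the same ordinals of cofinality $\omega$, and $j$ is continuous at them. So $j[\theta]$ is $\omega$-closed and unbounded in $\sigma$.

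We show that, for $\xi<j(\theta)$,
$$\xi\in j[\theta]\iff j(\vec S)_\xi\cap\sigma\text{ is stationary in $\sigma$ in }V[G].$$
If the set on the right is stationary, then it contains some $j(\eta)$ with $\cf(\eta)=\omega$. Taking $\zeta$ with $\eta\in S_\zeta$ gives $\xi=j(\zeta)$. Conversely, if $C\s\sigma$ is a club, then $j^{-1}[C]$ is $\omega$-closed and unbounded in $\theta$. So it meets every $S_\zeta$, and $C$ meets every $j(\vec S)_{j(\zeta)}$.

By correctness, $N$ evaluates the right-hand side correctly. Hence $j[\theta]$ belongs to $N$, and so does its increasing enumeration.
\end{proof}

\begin{claim}\label{cl:subsets}
$\pw(\theta)\cap N$ consists exactly of the subsets of $\theta$ in $V$ that are approximated by $W$. Moreover, if $\eta<\kappa$, then $|\pw(\eta)\cap W|<\kappa$ and $\pw(\eta)\cap N=\pw(\eta)\cap W$.
\end{claim}

\begin{proof}[Proof of claim]
Let $A\s\theta$ be in $V$ and approximated by $W$. By elementarity and Claim~\ref{cl:solovay}, $j(A)\cap j[\theta]\in N$. Its preimage under $j\res\theta$ is $A$, so $A\in N$.

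For the other inclusion, observe that $N$ contains every function $e\colon\eta\rightarrow\theta$ in $W$ with $\eta<\kappa$, because $e=(j\res\theta)^{-1}\circ j(e)$. Also, $j$ fixes $\pw(\omega)\cap W$ by clause (a) of correctness, so $N$ and $W$ have the same reals.

Let $A\in\pw(\theta)\cap N$. If $e\colon\omega\rightarrow\theta$ is in $W$, then $e^{-1}[A]$ is a real of $N$, hence of $W$, and so $A\cap e[\omega]\in W$. By clause (b), it follows that $A\cap a\in V$ for every $a\in([\theta]^{\le\omega})^V$. Lemma~\ref{lem:freeze} yields $A\in V$. Thus $\pw(\theta)\cap N\s V$.

Now let $\eta<\kappa$. The set $j(\pw(\eta)\cap W)=\pw(\eta)\cap N$ is contained in $\pw(\eta)^V$, so its size in $V[G]$ is less than $j(\kappa)$. By elementarity $|\pw(\eta)\cap W|<\kappa$, and therefore $j$ fixes this set. This proves the last assertion.

Finally, let $A\in\pw(\theta)\cap N$ and let $x\in W$ be a subset of $\theta$ of size at most $\omega_1$ in $V$. Its increasing enumeration $e\colon\eta\rightarrow x$ lies in $W\cap N$. So $e^{-1}[A]\in\pw(\eta)\cap N\s W$, and $A\cap x\in W$. Hence $A$ is approximated by $W$.
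\end{proof}

\begin{claim}\label{cl:rank}
$N\cap V[G]_\lambda$ is a $\lambda$-model, and it equals $W^\lambda$.
\end{claim}

\begin{proof}[Proof of claim]
Suppose that $\alpha<\lambda$ is least with $N\models|V_\alpha|\ge\lambda$. In $N$, each set of rank below $\alpha$ has a transitive closure of size less than $\lambda$. So $N$ contains a transitive set $X$ of rank at most $\alpha$ and a bijection between $\lambda$ and $X$. The induced copy of $(X,\in)$ is coded by a subset of $\lambda$, which lies in $V$ by Claim~\ref{cl:subsets}. Then $V_\alpha$ has a subset of size $\lambda$ in $V$, which is impossible.

So Fact~\ref{fact:models}(1), applied in $V[G]$, shows that $N\cap V[G]_\lambda$ is a $\lambda$-model. It consists of the sets coded by the bounded subsets of $\lambda$ in $N$. By Claim~\ref{cl:subsets} it equals $W^\lambda$.
\end{proof}

Clause (1) follows because $\lambda<j(\kappa)$.

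For (2), the model $W^\lambda$ has the same reals as $W$ and contains $W\cap V_\lambda$, which gives (a) and (b). For a set as in (c), stationarity in $W^\lambda$, in $N$, in $V[G]$ and in $V$ are all equivalent. If $\lambda$ is inaccessible, then it is regular in $N$ by Claim~\ref{cl:subsets}. It is thus inaccessible in $N$, and $N\cap V[G]_\lambda\models\ZFC$.

The first half of (3) is in Claim~\ref{cl:subsets}. That claim also shows that $\kappa$ is inaccessible in $W^\lambda$. Hence each member of $W^\lambda\cap V_\kappa$ is coded by a bounded subset of $\kappa$ in $N$, and such sets lie in $W$. This gives the second half.

It remains to prove (4). Fix $\mu\in[\kappa,\lambda)$ and let $Z$ be $\pw_\kappa(\mu)$ as computed in $W^\lambda$. Every subset of $\mu$ in $W$ of size at most $\omega_1$ has order type below $\kappa$, and so belongs to $Z$. By elementarity and Claim~\ref{cl:solovay}, $j[\mu]\in j(Z)$. Since $W^\lambda\s V_\rho$, we can define
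$$U=\{X\in\pw(Z)\cap W^\lambda\mid j[\mu]\in j(X)\}.$$
By the usual argument $U$ is a fine ultrafilter on $\pw(Z)\cap W^\lambda$, and it is $\kappa$-complete and normal with respect to sequences in $W^\lambda$.

\begin{claim}
$U\in W^\lambda$.
\end{claim}

\begin{proof}[Proof of claim]
In $W^\lambda$ choose $\tau<\lambda$ and enumerations $\vec x=\langle x_\eta\mid\eta<\tau\rangle$ of $Z$ and $\langle X_\xi\mid\xi<\tau\rangle$ of $\pw(Z)\cap W^\lambda$, allowing repetitions. We identify pairs of ordinals with their G\"odel codes. The set
$$B=\{(\eta,\xi)\in\tau\times\tau\mid x_\eta\in X_\xi\}$$
lies in $W^\lambda$, so it is approximated by $W$. Pick $\eta^*<j(\tau)$ with $j(\vec x)_{\eta^*}=j[\mu]$. The set $y=\{\eta^*\}\times j[\tau]$ belongs to $N$ and has size at most $\omega_1$ in $V[G]$. By elementarity, $j(B)\cap y\in N$. For $\xi<\tau$ we have
$$X_\xi\in U\iff(\eta^*,j(\xi))\in j(B)\cap y.$$
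Therefore $U\in N$. Its rank is below $\lambda$, so $U\in W^\lambda$ by Claim~\ref{cl:rank}.
\end{proof}

This proves (4), and with it the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proper}]
By Lemma~\ref{lem:exists} there is a set $p\s V_\kappa$ such that, for a proper class of $\gamma$, some correct $\gamma$-model $W$ has $W\cap V_\kappa=p$. For each beth fixed point $\lambda$ let $M_\lambda=W^\lambda$, where $W$ is any such model of height above $\lambda$. This does not depend on $W$: given two choices, apply Proposition~\ref{prop:key}(1) to both, with a single embedding whose domain contains them. By Proposition~\ref{prop:key}(2) and Fact~\ref{fact:models}(1), $M_\lambda=M_{\lambda'}\cap V_\lambda$ for $\lambda<\lambda'$. Hence $M=\bigcup_\lambda M_\lambda$ is an inner model of $\ZFC$, and $\kappa$ is supercompact in $M$ by Proposition~\ref{prop:key}(4).

\smallskip

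Next we find inaccessible cardinals. Fix beth fixed points $\lambda<\gamma$. Take any $j$ as in \eqref{eq:emb}, in a proper extension, with $\rho>\gamma$, and put $\delta=j(\kappa)$. By Proposition~\ref{prop:key}(3) and elementarity, in $V[G]$ every correct $j(\gamma)$-model has fewer than $\delta$ subsets of each $\eta<\delta$. This applies to $V_{j(\gamma)}$, so $\delta$ is a strong limit cardinal in $V$. It is regular in $V$ because it is regular in $V[G]$. Since $\delta>\rho$ and $\rho$ is arbitrary, there is a proper class of inaccessible cardinals.

We may therefore repeat the argument with $\lambda$ inaccessible. By Proposition~\ref{prop:key}, for every correct $\gamma$-model $W$ there is a transitive model of $\ZFC$ of height $\lambda$ in which $\kappa$ is supercompact and whose $V_\kappa$ is $W\cap V_\kappa$. Apply $j$ to this statement. Both $V_{j(\gamma)}$ and $M_{j(\gamma)}$ are correct in $V[G]$. So each of $V_\delta$ and $M\cap V_\delta$ is the $V_\delta$ of a transitive model of $\ZFC$ in which $\delta$ is supercompact. A supercompact cardinal is a limit of Woodin cardinals, and whether $\alpha<\delta$ is Woodin is decided in $V_\delta$. Hence $\delta$ is a limit of Woodin cardinals both in $V$ and in $M$.
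\end{proof}

\begin{cor}
$\UR(\proper)$ implies that there is a transitive set model of $\ZFC$ with a supercompact cardinal and a proper class of Woodin cardinals. In particular, its consistency strength is strictly greater than that of $\mathrm{MM}^{++}$.
\end{cor}

\begin{proof}
Take $M\cap V_\delta$, where $\delta$ is one of the inaccessible cardinals given by Theorem~\ref{thm:proper}. The last assertion follows because $\mathrm{MM}^{++}$ can be forced from a supercompact cardinal \cite{FMS}.
\end{proof}

\end{document}
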